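\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\Su}{\mathrm S}

\title{Asymptotic Expansions of Nested Sums by Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Ablinger's thesis shows that harmonic sums, a class of S-sums and cyclotomic harmonic sums can be expanded asymptotically to any order, with exact coefficients. We prove this for all cyclotomic S-sums from one telescoping lemma. The proof uses no Mellin transform, no polylogarithm and no summation formula of Euler--Maclaurin or Boole type. Each series in the expansion depends only on a prefix of the index word, and the constant in front of it depends only on the remaining suffix. We also give a short proof of the criterion for the convergence of these sums at infinity.

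\section*{Notations}
\begin{tabbing}
\hspace*{2.6cm}\=\kill
$\N$ \> $\{1,2,\ldots\}$\\
$\K$, $\K^*$ \> a subfield of $\C$, and its nonzero elements\\
$L$ \> $\log n+\gamma$, where $\gamma$ is Euler's constant\\
$\epsilon$ \> the empty word\\
$\lambda$ \> the letter $\lambda(i)=1/i$\\
$\Su_w(n)$, $x_w$ \> the nested sum and the base of a word $w$; see Definition \ref{defsum}\\
$\A$, $\A_m$ \> sequences with an asymptotic expansion; see Definition \ref{defA}
\end{tabbing}

\section{Introduction}

Results of multi-loop calculations in quantum field theory are often written in terms of harmonic sums \cite{Ver}, S-sums \cite{MUW} and cyclotomic harmonic sums. All three are special cases of the cyclotomic S-sums
\begin{equation}\label{css}
\sum_{n\ge i_1\ge\cdots\ge i_k\ge1}
\frac{x_1^{i_1}}{(a_1i_1+b_1)^{c_1}}\cdots\frac{x_k^{i_k}}{(a_ki_k+b_k)^{c_k}},
\end{equation}
where $a_j,c_j\in\N$, $b_j\in\N\cup\{0\}$ and $x_j\in\R^*$. S-sums have $a_j=1$ and $b_j=0$, cyclotomic harmonic sums have $x_j=\pm1$, and harmonic sums satisfy both restrictions.

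Ablinger's thesis \cite{Abl} does not label any statement as its main theorem. We take this to be its result on large $n$, in which each of the chapters on the three classes culminates \cite[Sections 2.8, 3.8, 4.8]{Abl}; see also \cite{ABS}. It says that such a sum can be expanded algorithmically, up to any order, in terms $x^nL^p/n^m$, and that the coefficients are exact expressions in special constants, given as sums at infinity or as the associated values of polylogarithms. It covers all harmonic and cyclotomic harmonic sums, the S-sums with all $|x_j|\le1$, and some S-sums with $|x_1|>1$. The proof extends ideas of Bl\"umlein \cite{Blu}. It extracts trailing ones, takes inverse Mellin transforms, enlarges the class of polylogarithms so that the substitution $x\to1-x$ becomes possible, and expands factorial series. Each class is treated separately, and the linear cyclotomic sums need a further procedure.

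Other approaches are known for parts of this result. For positive indices one can expand generating functions at their singularity \cite{CEM}. Albino \cite{Alb} treats harmonic sums by means of Hurwitz zeta functions, with a separate reduction for leading ones. The shortest argument we know is an induction on the depth in which each term is summed by the Euler--Maclaurin formula; see \cite[Appendix A.5]{Bec} and, for a complete proof, Saha \cite[Section 2]{Saha}. Mehta and Saha \cite[Section 2]{MS} extend it to roots of unity, for which they first prove a generalized Euler--Boole formula. These last two papers are the closest to ours. They admit more general exponents than we do, but not bases with $|x_j|\ne1$.

Our aim is a proof of the whole result that needs no summation formula. We keep the induction on the depth. To sum a sequence, we cancel its leading term by the difference of a single monomial in $1/n$ with a polynomial coefficient in $L$, and repeat. The only estimate is the trivial bound for the sum of what is left. In this way Lemma \ref{tel} replaces the Euler--Maclaurin formula, the Euler--Boole formulas and their remainder terms, and it holds for every nonzero base. If all $x_j=1$ and the Euler--Maclaurin formula is granted, Saha's existence proof is as short as ours. The gain is that nothing has to be granted and that the other classes need no further work.

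Several ideas used below are known. Solving a difference equation term by term is classical; see \cite{BT} and, for an implementation, \cite{Kau}. Formula \eqref{main} is modelled on the identity in \cite[Section 5]{Saha} that expresses truncated multiple zeta functions through their tails. The removal of leading ones is standard \cite{Ver,IKZ,Abl}.

Section \ref{secdef} introduces the sums. Section \ref{secasy} contains the telescoping lemma, the main theorem and the resulting algorithm. Section \ref{secinf}, which the main theorem does not need, proves the convergence criterion of \cite[Theorems 3.7.1 and 5.3.1]{Abl}.

\section{Definition and Structure of the Nested Sums}\label{secdef}

It is convenient to allow rational functions in place of the denominators in \eqref{css}.

\begin{definition}[Nested Sums]\label{defsum}
A \emph{letter} $h(i)=x^ir(i)$ is given by a \emph{base} $x\in\K^*$ and a rational function $r\in\K(i)$ that has no pole in $\N$ and satisfies $r(i)=O(1/i)$. For words in these letters and $n\in\N$ put
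\[
\Su_\epsilon(n)=1,\qquad \Su_{hw}(n)=\sum_{i=1}^n h(i)\,\Su_w(i).
\]
Let $x_w$ be the product of the bases of the letters of $w$. A word is \emph{tame} if $|x_u|\le1$ for each of its prefixes $u$, including the word itself. A letter is \emph{logarithmic} if $x=1$ and $r(i)$ is not $O(1/i^2)$.
\end{definition}

The sum \eqref{css} is $\Su_{h_1\cdots h_k}(n)$ with $h_j(i)=x_j^i/(a_ji+b_j)^{c_j}$ and $\K=\Q(x_1,\ldots,x_k)$. Here $h_j$ is logarithmic exactly if $x_j=c_j=1$.

We need one case of the quasi-shuffle product. If $\lambda\cdot h$ denotes the letter $h(i)/i$, then
\begin{equation}\label{prod}
\Su_\lambda(n)\,\Su_{h_1\cdots h_k}(n)=
\sum_{j=0}^k\Su_{h_1\cdots h_j\,\lambda\, h_{j+1}\cdots h_k}(n)
-\sum_{j=1}^k\Su_{h_1\cdots(\lambda\cdot h_j)\cdots h_k}(n).
\end{equation}
Indeed, for fixed $n\ge i_1\ge\cdots\ge i_k\ge 1$ the intervals $[i_1,n],[i_2,i_1],\ldots,[1,i_k]$ cover $[1,n]$ once, apart from one extra copy of each of $i_1,\ldots,i_k$.

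\section{Asymptotic Expansion of the Nested Sums}\label{secasy}

\subsection{Asymptotic Solutions of the Telescoping Equation}

\begin{definition}\label{defA}
Let $\A$ be the set of sequences $f$ for which there are polynomials $P_0,P_1,\ldots$ over $\K$ such that
\[
f(n)=\sum_{m=0}^N\frac{P_m(L)}{n^m}+o(n^{-N})\qquad\text{for every }N\ge0 .
\]
The $P_m$ are unique, and we write $[f]_m=P_m$. Let $\A_m$ consist of the $f\in\A$ with $[f]_l=0$ for all $l<m$.
\end{definition}

The set $\A$ is a $\K$-algebra with $\A_l\A_m\subseteq\A_{l+m}$. Every element of $\A_m$ is $O(n^{1/2-m})$. The rational part $r$ of a letter lies in $\A_1$.

\begin{lemma}[Telescoping]\label{tel}
Let $x\in\K^*$ and $f\in\A_1$. There is a $g\in\A$ with
\begin{equation}\label{teleq}
x^ng(n)-x^{n-1}g(n-1)=x^nf(n)\qquad(n\ge2),
\end{equation}
whose expansion is obtained from that of $f$ by the rule \eqref{rule} below. In particular, $[g]_0=0$ if $x\ne1$, and $[g]_0$ is the primitive of $[f]_1$ that vanishes at $0$ if $x=1$.
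\end{lemma}

\begin{proof}
Put $Dg(n)=g(n)-g(n-1)/x$, so that we have to solve $Dg=f$. Let $P$ be a polynomial over $\K$. The series for $(1-1/n)^{-m}$ and $\log(1-1/n)$ give
\begin{equation}\label{D}
D\,\frac{P(L)}{n^m}\in\Bigl(1-\frac1x\Bigr)\frac{P(L)}{n^m}+\frac{P'(L)-mP(L)}{x\,n^{m+1}}+\A_{m+2}.
\end{equation}
Start with $R_1=f$. Given $R_m\in\A_m$, let $Q=[R_m]_m$ and put
\begin{equation}\label{rule}
G_m=\begin{cases}
\dfrac{x}{x-1}\,\dfrac{Q(L)}{n^m},&\text{if }x\ne1,\\[3mm]
\dfrac{P(L)}{n^{m-1}}\ \text{ with }\ P'-(m-1)P=Q,&\text{if }x=1,
\end{cases}
\qquad R_{m+1}=R_m-DG_m .
\end{equation}
Here $P=-\sum_{l\ge0}Q^{(l)}/(m-1)^{l+1}$ if $m\ge2$, and we choose $P(0)=0$ if $m=1$. By \eqref{D}, $R_{m+1}\in\A_{m+1}$.

It remains to find a solution with the expansion $G_1+G_2+\cdots$. For a sequence $R=O(n^{-s})$ with $s>1$ put
\[
JR(n)=-\sum_{i>n}x^{i-n}R(i)\quad\text{if }|x|\le1,\qquad
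JR(n)=\sum_{i=2}^nx^{i-n}R(i)\quad\text{if }|x|>1 .
\]
Then $DJR=R$ and $JR=O(n^{1-s})$; in the second case the terms with $i\le n/2$ are exponentially small. For $m\ge2$ we have $G_m\to0$, and the sum $JDG_m$ telescopes. It equals $G_m$ if $|x|\le1$, and it differs from $G_m$ by the exponentially small term $x^{1-n}G_m(1)$ if $|x|>1$.

Now let $g=G_1+JR_2$. Then $Dg=DG_1+R_2=f$. For every $N\ge0$ we have
$R_2=D(G_2+\cdots+G_{N+1})+R_{N+2}$ with $R_{N+2}=O(n^{-N-3/2})$. Hence
\[
g=G_1+\cdots+G_{N+1}+O(n^{-N-1/2}).\qedhere
\]
\end{proof}

\subsection{The Expansion Theorem}

We attach a sequence $g_u\in\A$ to every word $u$. Let $g_\epsilon=1$. For a letter $h$ with rational part $r$, let $g_{hu}$ be the sequence constructed in Lemma \ref{tel} for the base $x_{hu}$ and for $f=r\,g_u$. With $T_u(n)=x_u^ng_u(n)$, equation \eqref{teleq} reads
\begin{equation}\label{T}
T_{hu}(n)-T_{hu}(n-1)=h(n)\,T_u(n)\qquad(n\ge2).
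\end{equation}
This is also the recurrence of the nested sums.

\begin{thm}[Asymptotic Expansion]\label{mainthm}
There are constants $C_w$, one for each word, with the following properties.
\begin{enumerate}
\item[(a)] For all words $w$ and all $n\in\N$,
\begin{equation}\label{main}
\Su_w(n)=\sum_{w=uv}C_v\,x_u^n\,g_u(n),
\end{equation}
where $u$ or $v$ may be empty. Each $g_u$ has a complete asymptotic expansion in terms $L^p/n^m$, with coefficients in $\K$ that are computed by \eqref{rule}.
\item[(b)] If $w$ is tame, then $\Su_w(n)=Q_w(L)+O(n^{-1/2})$ for a complex polynomial $Q_w$, and $C_w=Q_w(0)$. If in addition $w$ does not begin with a logarithmic letter, then $\Su_w(n)$ converges and $C_w=\Su_w(\infty)$.
\item[(c)] For every tame $w$, the constant $C_w$ is a computable $\K$-linear combination of such limits.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Put $C_\epsilon=1$ and suppose that \eqref{main} holds for $w$. By \eqref{T}, the two sequences
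\[
\Su_{hw}(n)\qquad\text{and}\qquad\sum_{w=uv}C_v\,T_{hu}(n)
\]
both increase by $h(n)\Su_w(n)$ from $n-1$ to $n$. So they differ by a constant, which we call $C_{hw}$. This is \eqref{main} for $hw$.

(b) By Lemma \ref{tel}, the polynomial $[g_{hu}]_0$ vanishes at $0$. It can be nonzero only if $x_{hu}=1$, $[r]_1\ne0$ and $[g_u]_0\ne0$. By induction, $[g_u]_0\ne0$ therefore forces all letters of $u$ to be logarithmic, and in particular $x_u=1$. Both claims follow by inserting $g_u=[g_u]_0(L)+O(n^{-1/2})$ into \eqref{main}, since $|x_u|\le1$.

(c) A logarithmic letter has the form $\alpha\lambda+h$, where $\alpha\in\K$ and $h$ is a non-logarithmic letter of base $1$. The sum $\Su_w$ is linear in the rational part of each letter, and by (b) so is $C_w$. We may therefore assume that $\lambda$ is the only logarithmic letter in $w$.

We use induction on the number $d$ of leading letters $\lambda$. The case $d=0$ is (b). For $d\ge1$ write $w=\lambda v$ and apply \eqref{prod} to $\Su_\lambda\Su_v$. On the right we get $d\,\Su_w$ and sums of tame words with fewer than $d$ leading letters $\lambda$; the letters $\lambda\cdot h_j$ are not logarithmic. The left side is $L\,Q_v(L)+o(1)$, since $Q_\lambda=L$ by the definition of $\gamma$. Its constant term is zero. Comparing constant terms expresses $d\,C_w$ by constants that have already been treated.
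\end{proof}

\begin{remark}[The classes of \cite{Abl}]\label{classes}
Suppose that all $|x_j|\le1$. Then every suffix $v$ is tame. By (b), $C_v$ is the value of $\Su_v$ at infinity with the divergent symbol $\Su_1(\infty)$ replaced by $0$. These are the constants studied in \cite[Sections 2.7, 3.7, 4.7]{Abl}. For harmonic and cyclotomic harmonic sums we have $\K=\Q$. For a harmonic sum or an S-sum, the proof of (c) writes $C_v$ as a rational combination of convergent sums of the same kind.

The exponentially small parts of the expansion also have a definite meaning. Formula \eqref{main} is exact, and $g_u$ is the only solution of its equation \eqref{teleq} with the given expansion, because two solutions differ by a multiple of $x_u^{-n}$.

For arbitrary bases let $M$ be the largest $|x_u|$ over the prefixes $u$ of $w$. If $w=uv$ and $|x_u|=M$, then $v$ is tame. So (b) and (c) apply to every term of \eqref{main} that is not exponentially smaller than $M^n$. This covers the sums with $|x_1|>1$ in \cite{Abl} as well. The remaining constants can be read off from \eqref{main} at $n=1$.
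\end{remark}

\begin{remark}[Complex arguments]
For the sums \eqref{css} with all $|x_j|\le1$, the proof of Lemma \ref{tel} also applies to analytic functions of $n$ on the half-plane $\operatorname{Re}n\ge1$. One writes $JR(n)=-\sum_{l\ge1}x^lR(n+l)$ and uses $|n+l|\ge(|n|+l)/\sqrt2$. Thus the $g_u$ are analytic there, and their expansions hold uniformly as $|n|\to\infty$. If $x_u^n$ is read as $\pm|x_u|^n$, then \eqref{main} continues $\Su_w$ from the even, respectively the odd, integers.

No other continuation has polynomial growth. Indeed, by Carlson's theorem \cite[Section 5.8]{Tit}, an analytic function of polynomial growth on a right half-plane is zero if it vanishes at all large even, or all large odd, integers. So the expansions also hold for the continuation by Mellin integrals used in \cite{Abl}.
\end{remark}

\subsection{Computation of Asymptotic Expansions}

The proof gives the following algorithm for expanding $\Su_{h_1\cdots h_k}(n)$ up to order $N$.
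\begin{itemize}
\item For each $l\le k$ and $j=l,l-1,\ldots,1$, expand $g_{h_j\cdots h_l}$ up to order $N$. To do so, multiply the expansion of $g_{h_{j+1}\cdots h_l}$ by the rational part of $h_j$, which gives $f$ up to order $N+1$, and apply \eqref{rule} for $m=1,\ldots,N+1$.
\item Insert the expansions of the $g_{h_1\cdots h_l}$ into \eqref{main}.
\item If desired, reduce the constants to convergent sums as in the proof of (c).
\end{itemize}

Both of the following examples are taken from \cite{Abl}, so that the results can be compared.

\begin{example}
Let $h(i)=1/(3i+1)^2$, so that $\Su_{h\lambda}=\Su_{(3,1,2),(1,0,1)}$. For $x=1$ and $f=1/n$, rule \eqref{rule} gives $g_\lambda\sim L+\frac1{2n}-\frac1{12n^2}+\cdots$. Hence
\[
9\,h\,g_\lambda\sim\frac{L}{n^2}+\frac{\frac12-\frac23L}{n^3}+\frac{\frac13L-\frac5{12}}{n^4}+\cdots .
\]
For this sequence the steps $m=2,3,4$ of \eqref{rule} solve
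\[
P'-P=L,\qquad P'-2P=1-\tfrac53L,\qquad P'-3P=\tfrac{11}6L-\tfrac{23}{12}.
\]
Since $C_\lambda=0$, we obtain
\[
\Su_{h\lambda}(n)\sim \Su_{h\lambda}(\infty)-\frac{L+1}{9n}+\frac{10L-1}{108n^2}-\frac{66L-47}{972n^3}+\cdots .
\]
The terms that depend on $n$ agree with those at the end of \cite[Section 4.8]{Abl}.
\end{example}

\begin{example}
For the S-sum $\Su_{2,1}(\frac13,\frac12;n)$ the three prefixes have the bases $1$, $\frac13$ and $\frac16$. The suffix of length one gives $\Su_1(\frac12;\infty)=\log2$. We get (compare \cite[Section 3.8]{Abl})
\begin{align*}
\Su_{2,1}\bigl(\tfrac13,\tfrac12;n\bigr)\sim{}&\Su_{2,1}\bigl(\tfrac13,\tfrac12;\infty\bigr)
+\frac{\log2}{3^n}\Bigl(-\frac1{2n^2}+\frac3{2n^3}-\frac9{2n^4}+\frac{33}{2n^5}+\cdots\Bigr)\\
&+\frac1{6^n}\Bigl(\frac1{5n^3}-\frac{28}{25n^4}+\frac{642}{125n^5}+\cdots\Bigr).
\end{align*}
\end{example}

\section{Cyclotomic S-Sums at Infinity}\label{secinf}

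For the sums \eqref{css}, the condition for convergence in Theorem \ref{mainthm}(b) is also necessary. This is the criterion of \cite[Theorems 3.7.1 and 5.3.1]{Abl}, where it is stated as a list of three cases. Necessity requires an argument that excludes cancellation. We use the signs in the usual iterated integral representation; compare \cite[Proposition 2.1]{Kam}.

\begin{thm}
Let $z_j=x_1\cdots x_j$ and $\rho=\max_j|z_j|$. The sum \eqref{css} converges as $n\to\infty$ if and only if $\rho\le1$ and $(c_1,x_1)\ne(1,1)$. The series over $i_1$ converges absolutely if and only if $\rho\le1$ and $(c_1,|x_1|)\ne(1,1)$.
\end{thm}

\begin{proof}
Both conditions are sufficient by Theorem \ref{mainthm}(b), applied with the bases $x_j$ and $|x_j|$, respectively. For the converse put $f_{k+1}(t)=z_kt$ and, for $1\le j\le k$,
\[
\varphi_j(t)=\sum_{i\ge1}\Su_{h_{j+1}\cdots h_k}(i)\,(z_jt)^i,\qquad
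f_j(t)=\sum_{i\ge1}\frac{\Su_{h_{j+1}\cdots h_k}(i)\,(z_jt)^i}{(a_ji+b_j)^{c_j}} .
\]
These two series have the same radius of convergence. Moreover,
\begin{equation}\label{gen}
(1-z_jt)\,\varphi_j(t)=f_{j+1}(t),\qquad
f_j(t)=\int_0^1\varphi_j(st)\,\frac{s^{b_j/a_j-1}(-\log s)^{c_j-1}}{a_j^{c_j}\,(c_j-1)!}\,ds,
\end{equation}
as one sees by comparing coefficients.

Suppose that \eqref{css} converges, that is, the series $f_1(1)$ converges. Then $f_1,\varphi_1,f_2,\varphi_2,\ldots$ all converge for $|t|<1$. For real $t$ with $0<|t|<1$ and $\rho|t|\le1$, each $f_j(t)$ is nonzero and has the sign of $z_kt$. This follows from \eqref{gen} by descending induction on $j$, because $1-z_jst>0$ for $0<s<1$.

If $\rho>1$, choose $j$ with $|z_j|=\rho$. Then \eqref{gen} gives $f_{j+1}(1/z_j)=0$, a contradiction. Hence $\rho\le1$.

Next suppose that $c_1=x_1=1$. The function $|f_2|$ is bounded away from zero on $[\frac12,1)$. This is clear for $k=1$. For $k\ge2$, restrict the integral for $f_2$ to $\frac14\le s\le\frac12$; then $st\in[\frac18,\frac12]$, where $\varphi_2$ is continuous and has no zero. So there is a $\delta>0$ such that, for $\frac23\le t<1$,
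\[
|f_1(t)|\ge\delta\int_{3/4}^1\frac{ds}{1-st}.
\]
The right side tends to infinity as $t\to1$, which contradicts Abel's limit theorem.

Finally, absolute convergence for $(c_1,x_1)=(1,-1)$ would imply convergence of the sum with $x_1$ replaced by $1$. We have just excluded this.
\end{proof}

\end{document}
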